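# Balanced amplification away from criticality: avalanche statistics and non-equilibrium potential of the stochastic Wilson–Cowan model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite networks with strong, nearly cancelling excitation and inhibition produce avalanches without being tuned to a critical point. We derive their asymptotic law for the neuron-level stochastic Wilson–Cowan model, with error bounds that are uniform in the couplings and the network size. Below a scale that diverges in the balanced limit, sizes and durations are distributed as for Brownian excursions of the *logarithm* of the activity, with variance $8\alpha\ln2$ per unit time, where $\alpha$ is the decay rate. Consequently $\mathbb P(S>s)\sim\kappa/\ln s$ and $\mathbb P(T>t)\sim\kappa/\sqrt{4\pi\alpha t\ln 2}$, with the same amplitude $\kappa$. This holds below, at and above the deterministic transition. We also obtain the coarse-grained non-equilibrium potential of the noise-induced down state and its shear flux in closed form.

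## 1. Introduction

Demographic noise can make a neural population behave very differently from its rate equations. Neuronal avalanches [1] are a prominent example. Their sizes and durations are usually fitted by densities $S^{-\tau}$ and $T^{-\tau_t}$, and the branching-process values $(\tau,\tau_t)=(3/2,2)$ are read as a sign of criticality.

Benayoun et al. [2] simulated a stochastic version of the Wilson–Cowan model [3] and found broad distributions away from its critical point. They attributed these to balanced amplification [4]. The fitted exponents depended on details.

Di Santo, Villegas, Burioni and Muñoz [5] explained the bursts through a noise-induced potential minimum and a curl flux. For the nonlinear dynamics they measured both numerically and left the analytical calculation open. They fitted thresholded bursts with the random-walk exponents $(4/3,3/2)$, and supported the fit with a one-variable model to which random jumps were added.

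Later work examined how thresholding produces random-walk exponents [6], and studied the model at its transitions. De Candia et al. [7] found branching-process exponents at the critical point. Piuvezam et al. [8] classified the transitions for general couplings and found $(5/4,2)$ at a point of codimension three. These studies combine simulations with linear or scaling arguments. To our knowledge, the avalanche law of the balanced regime has not been derived.

Here we derive it from the microscopic dynamics, without an activity threshold or a linearization. The exponents are $(1,3/2)$, with a logarithmic factor in the sizes. The same tails are known for a branching process in a random environment whose mean logarithmic growth rate is set to zero [9, 10]. In the balanced network, the effective environment is generated internally and its mean vanishes by symmetry. Our tools are the standard ones of perturbed test functions [11] and Lyapunov functions [12].

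Section 2 defines the model. Section 3 gives the avalanche law and the potential, and Section 4 discusses their scope. Two lemmas are proved in the appendices.

## 2. Stochastic Wilson–Cowan model for a balanced network

Following [2], take $N$ excitatory and $N$ inhibitory neurons, of which $k$ and $l$ are active. Put
$$n=k+l,\qquad d=k-l,\qquad \Sigma=\frac n{2N},\qquad\Delta=\frac d{2N}.$$
Each active neuron decays at rate $\alpha$. Each quiescent neuron spikes, becoming active, at rate $f(\omega_0\Sigma+\omega_s\Delta)$. Here $\omega_0=\omega_E-\omega_I$ and $\omega_s=\omega_E+\omega_I$, and there is no external input. We assume only
$$f(y)=0\quad(y\le0),\qquad f(y)\ge c_f\min(y,1)\quad(y>0),$$
with $c_f>0$. This includes the rectified $\tanh$ of [2, 5], for which the deterministic transition is at $\omega_0=\alpha$.

An avalanche starts from $x_0=(k,l)=(1,0)$ and ends at the time $T$ when $n=0$. Its size $S$ is the number of spikes, including the seed.

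The next transition is a spike with probability $p$ and a decay with probability $q=1-p$, where
$$p=\frac{(2N-n)f}{\alpha n+(2N-n)f}.$$
The total transition rate is $\alpha n/q$. At each transition $d$ changes by $\xi=\pm1$, and
$$\mathbb E[\xi\mid\text{spike}]=-\frac d{2N-n},\qquad \mathbb E[\xi\mid\text{decay}]=-\frac dn. \tag{1}$$

The balanced regime is measured by
$$\eta=\frac{\alpha+|\omega_0|}{\omega_s},\qquad n_*=\min\{N,\eta^{-2}\},\qquad L=\ln n_*.$$
Throughout, $n_*$ exceeds a sufficiently large constant. No other relation between $N$, $\omega_0$ and $\omega_s$ is required. Positive constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\alpha$ and $c_f$ unless stated otherwise.

## 3. Results

### 3.1. Balanced dynamics: a corrected logarithm of the activity

We begin with the motivation. Let $z=d/\sqrt n$. For $1\ll n\ll n_*$, the next transition is almost always a spike if $z>0$ and a decay if $z<0$. By (1), both kinds of transition change $z$ with mean about $-z/2n$ and mean square about $1/n$.

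On a clock that advances by $1/n$ per transition, $z$ is therefore close to an Ornstein–Uhlenbeck process with generator
$$\mathcal L=\tfrac12(\partial_z^2-z\partial_z),$$
while $\ln n$ moves with velocity $\operatorname{sgn}z$. This velocity averages to zero whatever the value of $\omega_0$.

To make this precise, define
$$R(y)=\int_0^\infty e^{-yt-t^2/2}\,dt,\qquad G(z)=2\int_0^zR(|y|)\,dy,\qquad u=\ln n+G(z).$$
In the silent state we set $u=z=0$. Since $R'=yR-1$, we have $\mathcal LG=-\operatorname{sgn}z$, so $u$ is nearly a martingale.

Let $\langle\cdot\rangle$ denote the average over the standard Gaussian density $\varphi$. Integration by parts and $G=\int_0^\infty e^{t\mathcal L}\operatorname{sgn}\,dt$, together with the arcsine formula for Gaussian signs, give
$$\langle G'^2\rangle=2\langle G\operatorname{sgn}z\rangle=\frac4\pi\int_0^\infty\arcsin(e^{-t/2})\,dt=4\ln2. \tag{2}$$

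Write $\delta F$ for the increment of a function $F$ in one transition, and $DF=\mathbb E\,\delta F$. Errors will be measured by
$$b=1+z^2,\qquad \varepsilon=\varepsilon(u)=e^{-u/4}+e^{(u-L)/4},$$
$$w=\frac1b+\frac{\mathbf 1_{|z|\le1}}{(|z|+n^{-1/2})^{1/2}},\qquad W=w+\sqrt b.$$

**Lemma 1.** In every non-silent state, $-C\le u\le\ln(Cnb)$ and $|\delta u|\le C(nb)^{-1/2}$. There is a constant $m_0$ such that the following hold when $u\le L-m_0$.

1. If $p>0$, then $n\le Ce^u/b$. Also $|p-q-\operatorname{sgn}z|+|q-\mathbf 1_{z<0}|\le C\varepsilon w$.
2. We have $|nDu|\le C\varepsilon w$ and $n\mathbb E(\delta u)^2=G'^2+O(\varepsilon)$. If $u\ge m_0$, then $n\mathbb E(\delta u)^2\ge c/b$.
3. For $\mu=\pm\frac12,1$, we have $nDb^\mu=-\mu b^\mu+O(b^{\mu-1})$.
4. Let $a$ be bounded and Lipschitz on each open half-line, with $\langle a\rangle=0$. Then $\mathcal LQ=a$ has a solution with $Q(0)=0$ and $|Q|\le C\ln(2b)$. For smooth $\chi$,
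$$nD[\chi(u)Q(z)]=\chi a+O(|\chi|\varepsilon W+\chi^*W).$$
Here $\chi^*$ is the maximum of $|\chi'|+|\chi''|$ within one step of $u$, and the constants also depend on $a$.

Let $g_x(y)$ be the expected number of transitions out of state $y$ before extinction, starting from $x$. Write $g=g_{x_0}$. The chain is finite and dies out almost surely, so Dynkin's formula reads
$$F(0)-F(x)=\sum_yg_x(y)DF(y). \tag{3}$$
Below, sums run over non-silent states, and $B_j=\{j\le u<j+1\}$.

**Lemma 2.** There is a constant $m_1>m_0$ such that, for $j\le L-m_1$ and every $x$,
$$\sum_{B_j}\frac{gW}n\le C,\qquad\sum_{B_j}\frac{g_xw}n\le C(1+|j|).$$
For $m_1\le H\le L-m_1$, an avalanche reaches $u\ge H$ with probability at least $c/H$.

These bounds include all returns from high activity, however long the network stays there. We can now define the amplitude
$$\kappa=u(x_0)+\sum_{u<L/2}g\,Du.$$
The lemmas give $\sum_{B_j}g|Du|\le C\varepsilon(j)$. Hence $|\kappa|\le C$, and
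$$u(x_0)+\sum_{u<v}g\,Du=\kappa+O(\varepsilon(v)),\qquad m_1\le v\le L-m_1. \tag{4}$$

### 3.2. Avalanche statistics: sizes and durations

**Theorem 1.** We have $c\le\kappa\le C$. For $C\le s\le n_*/L^7$, $0\le\theta\le c$ and $\lambda=(4\alpha\ln2)\,\theta^2$,
$$\boxed{\;1-\mathbb E\big[e^{-\lambda T};\,S\le s\big]=\kappa\,\theta\coth(\theta\ln s)\left[1+O\!\left(\theta+\frac{\ln\ln s}{\ln s}\right)\right].\;} \tag{5}$$
At $\theta=0$, the factor $\theta\coth(\theta\ln s)$ means $1/\ln s$.

This factor is the one that describes the duration and height of excursions of a Brownian motion with variance $8\alpha\ln2$ per unit time. The height is played by $\ln S$.

*Proof.* We first constrain the maximum of $u$, and then pass to $S$. Take $C\le H\le L-m_1-1$ and let $\rho$ be the first time that $u\ge H$. Put
$$\Pi=1-\mathbb E[e^{-\lambda T};T<\rho].$$
This is the probability that the avalanche is killed before extinction, if we kill it at rate $\lambda$ and also at time $\rho$.

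Let $g_\lambda\le g$ count the expected transitions before killing. Dynkin's formula with discounting gives
$$\mathbb E\big[e^{-\lambda(T\wedge\rho)}F_{T\wedge\rho}\big]-F(x_0)=\sum\frac{g_\lambda}n\Big(nDF-\frac\lambda\alpha qF\Big). \tag{6}$$

*The test function.* Set
$$F=\psi(u)\,[1+\theta^2Q(z)],\qquad \psi(u)=\frac{\sinh\theta(H-u)}{\sinh\theta H},\qquad \mathcal LQ=4\ln2\,\mathbf 1_{z<0}-\tfrac12G'^2.$$
The right side of the last equation has mean zero by (2), so Lemma 1(4) applies.

Let $A=-\psi'(0)=\theta\coth\theta H\asymp\theta+1/H$. For $-C\le u\le H+1$,
$$\psi''=\theta^2\psi,\quad|\psi|\le Ce^{-\theta u},\quad|\psi'|\le CAe^{-\theta u},\quad|\psi'+A|\le CA\min\{1,\theta(1+|u|)\}.$$
Taylor's formula and Lemma 1 give
$$
\begin{aligned}
nD\psi&=\psi'\,nDu+\tfrac12\theta^2\psi G'^2+O(\theta^2\varepsilon),\\
\theta^2nD[\psi Q]&=\theta^2\psi\big(4\ln2\,\mathbf 1_{z<0}-\tfrac12G'^2\big)+O\big(\theta^2W(\varepsilon+Ae^{-\theta u})\big),\\
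\frac\lambda\alpha qF&=4\ln2\,\theta^2\psi\,\mathbf 1_{z<0}+O\big(\theta^2W(\varepsilon+Ae^{-\theta u})\big).
\end{aligned}
$$
The explicit terms of order $\theta^2$ cancel in (6). Summed over blocks with Lemma 2, the errors total $O(\theta A)$. Replacing $\psi'$ by $-A$ costs $O(A\theta+A\varepsilon(H))$.

*Removing the killing.* By the Markov property, $g-g_\lambda$ is a mixture of the functions $g_x$ with total weight $\Pi$. Lemma 2 therefore gives
$$\sum_{u<L/2}(g-g_\lambda)|Du|\le C\Pi\sum_{-C\le j\le L/2}(1+|j|)\varepsilon(j)\le C\Pi.$$
The blocks between $L/2$ and $H$, if any, contribute $O(\varepsilon(H))$. By (4), the right side of (6) equals
$$-A[\kappa-u(x_0)]+O\big(A[\Pi+\theta+\varepsilon(H)]\big).$$

*The boundary terms.* We have $F(0)=1$ and $F(x_0)=1-Au(x_0)+O(\theta^2)$. Up to time $\rho$, Lemma 1(1) gives $n\le Ce^H$, so $|Q|\le CH$. The overshoot of $u$ at $\rho$ is $O(e^{-H/2})$, so $|F_\rho|\le CAHe^{-H/2}$.

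The left side of (6) is thus $-\Pi+Au(x_0)+O(A[\theta+\varepsilon(H)])$. Comparing the two sides gives $\Pi\le CA$ for small $A$, and then
$$\Pi=\theta\coth(\theta H)\,\big[\kappa+O(\theta+1/H+\varepsilon(H))\big]. \tag{7}$$
Taking $\theta=0$ and $H=L/2$, the last assertion of Lemma 2 gives $\kappa\ge c$.

*From height to size.* Let $H_\pm=\ln s\pm3\ln\ln s$, with hitting times $\rho_\pm$. By Lemmas 1(1) and 2, the expected number of spikes before $\rho_-$ is at most $Ce^{H_-}$. Hence
$$\mathbb P(S>s,\,T<\rho_-)\le C(\ln s)^{-3}.$$
If $S\le s$ and $\rho_+<T$, then $n\le s$ at time $\rho_+$, which forces $b\ge c(\ln s)^3$. Since $nDb\le C$, Lemma 2 gives $\mathbb E\,b_{T\wedge\rho_+}\le C\ln s$. Hence
$$\mathbb P(S\le s,\,\rho_+<T)\le C(\ln s)^{-2}.$$

The left side of (5) therefore lies between the values of $\Pi$ at $H_+$ and $H_-$, up to $O((\ln s)^{-2})$. Finally, $\varepsilon(H_\pm)\le C/\ln s$ and $|\partial_H\ln A|\le1/H$, so (7) implies (5). ∎

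**Corollary.** Consider any sequence of networks with $\alpha,c_f$ fixed and $n_*\to\infty$. Then
$$\mathbb P(S>s)\sim\frac\kappa{\ln s}\qquad(1\ll s\le n_*/L^7), \tag{8}$$
$$\mathbb P(T>t)\sim\frac\kappa{\sqrt{4\pi\alpha t\ln2}}\qquad(1\ll t\ll L^2). \tag{9}$$
If $1\ll\ln s\ll L$, then for each fixed $y>0$,
$$\mathbb E\left[\exp\Big(-\frac{4\alpha\ln2\;y^2\,T}{(\ln s)^2}\Big)\,\Big|\,S>s\right]\to\frac{2y}{e^{2y}-1}. \tag{10}$$

*Proof.* Equation (8) is the case $\theta=0$. Taking $s=\sqrt{n_*}$ in (5) and using (8) gives
$$1-\mathbb Ee^{-\lambda T}\sim\kappa\theta\qquad(1/L\ll\theta\ll1).$$
Subtract this from (5) at $\theta=y/\ln s$, and divide by (8), to obtain (10).

Next take $\lambda=\nu/t$ with $\nu>0$ fixed. The monotone functions $y\mapsto\sqrt t\,\mathbb P(T>ty)/\kappa$ have Laplace transforms converging to $(4\alpha\nu\ln2)^{-1/2}$. This is the transform of $(4\pi\alpha y\ln2)^{-1/2}$. The continuity theorem for Laplace transforms [13] gives convergence of their integrals over bounded intervals. Monotonicity then gives convergence at $y=1$, which is (9). ∎

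Equation (10) says that an avalanche exceeding size $s$ lasts a time of order $(\ln s)^2$. Typical sizes and durations are therefore not related by any power law $S\sim T^\gamma$.

### 3.3. Non-equilibrium potential and curl flux of the full dynamics

Suppose that a new seed is supplied whenever the network falls silent. By renewal, the stationary probability of a non-silent state is proportional to the mean time $\pi=gq/(\alpha n)$ spent there per avalanche. The net number of steps towards higher activity taken from that state is $J=g(p-q)$.

**Theorem 2.** Let $a(z)$ be bounded and Lipschitz, and vanish for large positive $z$. With constants that may depend on $a$, for $C\le n_1<n_2\le n_*/C$,
$$\sum_{n_1\le n\le n_2}\sum_d\pi\,a(z)=\frac\kappa{2\alpha\ln2}\,\ln\frac{n_2}{n_1}\int_{-\infty}^0a\varphi\,dz+O(1),$$
$$\sum_{n_1\le n\le n_2}\sum_d\frac Jn\,a(z)=\frac\kappa{2\ln2}\,\ln\frac{n_2}{n_1}\int_{-\infty}^\infty\operatorname{sgn}(z)\,a\varphi\,dz+O(1).$$

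*Proof.* Put $u_i=\ln n_i$. Choose a smooth cutoff $0\le\chi\le1$ with bounded derivatives, equal to one on $[u_1,u_2]$ and supported in $[u_1-1,u_2+1]$. Let $\ell=\int\chi=u_2-u_1+O(1)$.

Apply (3) to $\psi(u)$, where $\psi(0)=0$ and $\psi'(u)=\int_u^\infty\chi$. The lemmas give
$$-\ell\,u(x_0)=\int\chi(v)\Big(\sum_{u<v}g\,Du\Big)dv-\frac12\sum\frac gn\chi G'^2+O(1).$$
By (4), it follows that $\sum g\chi G'^2/n=2\kappa\ell+O(1)$.

Let $a_1$ be either $a\mathbf 1_{z<0}$ or $a\operatorname{sgn}z$. Apply (3) to $\chi(u)Q(z)$, where
$$\mathcal LQ=a_1-\frac{\langle a_1\rangle}{4\ln2}G'^2.$$
The term $\chi^*W$ in Lemma 1(4) is confined to a bounded number of blocks. Thus
$$\sum\frac gn\chi(u)\,a_1(z)=\frac{\kappa\ell}{2\ln2}\langle a_1\rangle+O(1).$$

The weights $\chi(u)$ and $\mathbf 1_{n_1\le n\le n_2}$ differ only if $|u-u_i|\le|G(z)|+1$ for some $i$. Since $|G|=\ln b+O(1)$, such states have $\sqrt b\ge ce^{|u-u_i|/2}$. On the support of $a$ they also have $u\le u_2+C$. By Lemma 2, changing the weight costs at most $C\sum_{i,j}e^{-|j-u_i|/2}=O(1)$.

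Finally, by Lemma 1(1), replacing $\mathbf 1_{z<0}$ by $q$, or $\operatorname{sgn}z$ by $p-q$, also costs $O(1)$. ∎

In the coarse-grained sense of Theorem 2, the stationary density is proportional to $e^{-V}$, with
$$V(\Sigma,\Delta)=\frac32\ln\Sigma+\frac{N\Delta^2}\Sigma\qquad(\Delta<0).$$
Its marginal gives $V_{\rm eff}(\Sigma)=\ln\Sigma$. The current along the diagonal is
$$J_\Sigma\propto\operatorname{sgn}(\Delta)\,\Sigma^{-1/2}e^{-N\Delta^2/\Sigma}.$$
The side $\Delta>0$ has vanishing stationary weight at this order, yet it carries the entire upward current. An equal current returns slowly on the side $\Delta<0$.

This is an explicit form of the shear flux described in [5]. A logarithmic term also appears in the one-variable approximation of that paper, which does not involve $\omega_s$. Theorem 2 shows that strong balance extends the logarithmic potential up to the scale $n_*$.

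## 4. Discussion and conclusions

Balanced amplification produces a definite universal law. Below $n_*$, the distance from the critical point and the shape of the gain function enter the leading asymptotics only through $\kappa$. The ratio of the amplitudes in (8) and (9) depends only on $\alpha$. The law also holds at $\omega_0=\alpha$, so the branching size exponent of [7] cannot set in before sizes of order $n_*$, up to logarithmic factors.

For threshold-free avalanches, our result establishes the duration exponent $3/2$ proposed in [5], but it replaces the size exponent $4/3$. The random walk is performed by $\ln n$, and not by $n$. This does not contradict the measurements in [5], which concern thresholded Langevin trajectories.

Equation (8) also suggests why fitted exponents vary. The corresponding density, $1/(S\ln^2S)$, has local exponent $1+2/\ln S$, which passes through $4/3$ near $S=400$.

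The results have limits. They are asymptotic, and their corrections decay only logarithmically. For the balanced parameters of [5], $n_*$ is at most about $2\times10^3$, so sizeable corrections should be expected. We have not evaluated $\kappa$ in closed form, and Theorem 2 is not a pointwise estimate. The crossover beyond $n_*$, including the potential around the up state, is not treated.

## Appendix A. One-step estimates

We prove Lemma 1. For $n=1$ the estimates are trivial, so assume $n\ge2$.

The integral defining $R$ gives
$$G'\asymp b^{-1/2},\qquad |G^{(i)}|\le Cb^{-i/2}\quad(i\le3,\ z\ne0),\qquad |G|=\ln b+O(1).$$
Also, $G'$ is Lipschitz. Therefore
$$e^u\asymp nb\quad(z\ge0),\qquad e^u\asymp n/b\quad(z\le0). \tag{A1}$$
Since $b\le2n$, we obtain $u\ge-C$, $(nb)^{-1/2}\le C\varepsilon^2$ and $n^{-1/2}\le C\varepsilon$. The bound $|\delta z|\le Cn^{-1/2}$ gives $|\delta u|\le C(nb)^{-1/2}$. In the range $u\le L-m_0$ we have $\varepsilon\le C$.

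**Part 1.** If $d<0$ and $p=0$, there is nothing to prove.

If $d<0$ and $p>0$, then $|z|<\eta\sqrt n$. By (A1),
$$\frac{cn}{1+\eta^2n}\le e^u\le e^{-m_0}\eta^{-2}.$$
For large $m_0$ this forces $\eta^2n\le1/4$, so $|z|\le1$ and $n\asymp e^u$.

If $d\ge0$, (A1) directly gives $n\le Ce^u/b$, and again $\eta^2n\le1/4$. In both cases $n\le N/2$ and $n/N\le C\varepsilon/b$.

Among these states, those with $|z|\le2\eta\sqrt n$ have $|z|+n^{-1/2}\le C\varepsilon^2$. Thus $\varepsilon w\ge c$, and the claim is trivial. This includes $d=0$.

For $z>2\eta\sqrt n$ the input is at least $\omega_sd/4N$, so
$$q\le C\Big(\frac{\eta\sqrt n}z+\frac nN\Big). \tag{A2}$$
If $z\ge1$, (A1) bounds this by $C\varepsilon^2/b$. If $z<1$, use $z\ge n^{-1/2}$ and $\eta\sqrt n/z\le(\eta\sqrt n/z)^{1/2}\le C\varepsilon w$.

**Increments of $z$.** Insert (1) into $z+\delta z=(d+\xi)/\sqrt{n\pm1}$. Conditionally on either possible type of transition,
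$$n\mathbb E\,\delta z=-\frac z2+O\Big(\frac{|z|}n+\frac{\varepsilon|z|}b\Big),\qquad n\mathbb E(\delta z)^2=1+O(b/n). \tag{A3}$$
A second-order Taylor expansion gives part 3. When $d\ne0$, a step does not cross $z=0$, so third-order expansions on a half-line are allowed.

**Part 2.** For $d=0$ we have $nDu=O(1)=O(\varepsilon w)$. For $d\ne0$, (A3) gives
$$nDu=p-q-\operatorname{sgn}z+O(1/n+\varepsilon/b).$$
This suffices when $z\le1$, because then $1/n\le C\varepsilon/b$ by (A1).

For $z>1$, decays contribute $O(q)$. For spikes, write $u=2\ln d+G_1(z)$ with $G_1=G-2\ln z$. Then $\mathcal LG_1=z^{-2}$ and $G_1^{(i)}=O(z^{-2-i})$ for $i=1,2,3$. Conditionally on a spike,
$$n\mathbb E\,\delta(2\ln d)=-z^{-2}+O(n/N+n/d^3),\qquad n\mathbb E\,\delta G_1=z^{-2}+O(\varepsilon/b).$$
The leading terms cancel, and $n/d^3\le C\varepsilon^2/b$. This proves the drift bound.

The second-moment formula follows from $\delta u=G'\delta z+O(1/n)$ and (A3).

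For the lower bound, the two outcomes $\xi=\pm1$ of a given type of transition have values of $u$ at least $c(nb)^{-1/2}$ apart. Both outcomes have conditional probability at least $1/4$ for a spike, since $n\le N/2$. The same holds for a decay when $z\le1$ and $u\ge m_0$, since $d^2/n^2\le Ce^{-u}$. When $z>1$, (A2) gives $p\ge1/2$. Thus $n\mathbb E(\delta u)^2\ge c/b$.

**Part 4.** Take $Q'(z)=2\varphi(z)^{-1}\int_{-\infty}^za\varphi$. Since $\langle a\rangle=0$, we have $|Q'|\le CR(|z|)$. From $Q''=zQ'+2a$ we get $|Q''|\le C$, and $|Q'''|\le C\sqrt b$ almost everywhere on each half-line.

For $d\ne0$, (A3) gives $nDQ=a+O(\varepsilon+\sqrt{b/n})=a+O(\varepsilon W)$. For $d=0$ the error is $O(1)=O(\varepsilon w)$. Now use
$$D[\chi Q]=\chi DQ+QD\chi+\mathbb E[\delta\chi\,\delta Q], \tag{A4}$$
with $|nD\chi|\le C\chi^*w$ and $|Q|w\le CW$. ∎

## Appendix B. Occupation bounds

We prove Lemma 2 in four steps.

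**Low values of $u$.** Fix a constant $m$. By (A1), a state with $u<m$ has either $n\le C_m$ or $d/n\le-c_m$. In both cases $w\le C_m/n$.

No spikes occur while $d/n\le-\eta$. By (1), $d/n\in[-1,1]$ is a martingale under decays until $n=1$. Starting from $d/n\le-c_m$, optional stopping shows that extinction occurs without another spike with probability at least $c_m-\eta$.

Whenever $d\ge0$, the next transition lowers $d$ with probability at least $1/2$. A state with $n\le C_m$ therefore reaches extinction, or negative $d$ with bounded $n$, in a bounded number of steps with probability bounded below.

It follows that, from any state with $u<m$, extinction precedes the $M$-th further spike with probability at least $c'_m$, for some constant $M$. Start a trial at a visit to $\{u<m\}$ and end it at that spike or at extinction. Between spikes $n$ strictly decreases, so each trial contributes at most $M\sum_{i\ge1}i^{-2}$ to the sum of $n^{-2}$ along the path. The number of trials has a geometric tail. Hence, uniformly in $x$,
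$$\sum_{u<m}\frac{g_xw}n\le C_m. \tag{B1}$$

**Two barriers.** Choose a compactly supported $K$ that equals $|z|^{3/2}$ on $[-1,1]$ and is smooth away from zero. For $|z|\le1$, along one step,
$$K''\ge c(|z|+n^{-1/2})^{-1/2}-C.$$
Taylor's formula with integral remainder and (A3) give $nDK\ge cw-C/b$ and $|nDK|\le Cw$. Since $|K|w\le C/b$, the product rule (A4) yields, for $\chi\ge0$,
$$nD[\chi K]\ge c\chi w-C(\chi+\chi^*)/b,\qquad|nD[\chi K]|\le C(\chi+\chi^*)w. \tag{B2}$$

Define
$$u_\pm=u\pm\varepsilon(u)\,[\Lambda+\gamma K(z)].$$
In the range $m_0\le u\le L-m_0$, the identity $\varepsilon''=\varepsilon/16$, Lemma 1(2) and (B2) give
$$\pm nDu_\pm\ge-C\varepsilon w+\gamma(c\varepsilon w-C\varepsilon/b)+\Lambda(c\varepsilon/b-C\varepsilon^2w).$$
Choose first $\gamma$, then $\Lambda$, and then $m_0$ sufficiently large. The right side is then nonnegative, so $u_+$ is a submartingale and $u_-$ a supermartingale in this range.

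Increasing $m_0$ further, we have $|u_\pm-u|\le1/4$ in this range and one step beyond it. The steps of $u$ and $u_\pm$ there are at most $1/4$. Moreover $n\mathbb E(\delta u_-)^2\ge c/b$, because $|\delta u_--\delta u|\le C\varepsilon(nb)^{-1/2}$.

By (A2), a bounded run of excitatory spikes takes $x_0$ to $u\in[m_0+2,m_0+3]$ with probability at least $c$. Optional stopping of $u_+$ on leaving $m_0\le u<H$ now proves the lower bound $c/H$.

**A first block estimate.** Let $m_0+3\le j\le L-m_0-5$. Choose a concave nondecreasing function $U$, with bounded first and second derivatives, such that:

- $U(y)=y$ for $y\le j-2$;
- $U''\le-c$ on $[j-1,j+2]$;
- $U$ is constant for $y\ge j+3$.

Put $F=U(u_-)$ for $u\le L-m_0$, and $F=\max U$ elsewhere. Above $L-m_0$ we have $DF\le0$, because $F$ is maximal. In the middle range, concavity gives $DF\le-c\mathbf 1_{B_j}/(nb)$. Below $m_0$ we have $|DF|\le Cw/n$. Equations (3) and (B1) yield
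$$c\sum_{B_j}\frac{g_x}{nb}\le F(x)-F(0)+C.$$
The right side is at most $C(1+j)$ for every $x$, and at most $C$ for $x=x_0$. Lower blocks are covered by (B1).

**The remaining weights.** Let $\chi\ge0$ be a smooth bump equal to one on $[j,j+1]$. Since steps of $u$ are bounded, $\chi^*$ is supported on a bounded number of neighbouring blocks.

Applying (3) to $\chi K$ and using (B2) upgrades the weight $1/b$ to $w$, for every starting state. Next, Lemma 1(3) and (A4) give
$$nD[\chi b^\mu]=-\mu\chi b^\mu+O\big((\chi+\chi^*)b^\mu w\big),\qquad\mu=\pm\tfrac12.$$
Apply (3) from $x_0$. With $\mu=-1/2$ we get $\sum_{B_j}gb^{-1/2}/n\le C$. With $\mu=1/2$, using $\sqrt b\,w\le C(w+b^{-1/2})$, we get $\sum_{B_j}g\sqrt b/n\le C$.

Each upgrade loses only a bounded number of blocks at the upper end, which determines $m_1$. ∎
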